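\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Ls}{\mathscr{L}_s}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cT}{\mathscr{T}}

\begin{document}

\title[The fractional thin film equation]{\bf Optimal convergence to self-similarity for the fractional thin film equation}
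\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional thin film equation with linear mobility, for all $s\in(0,1)$ and in every space dimension. We prove that every nonnegative weak solution of finite mass converges for large times to the explicit self-similar solution with the same mass. If the initial datum has finite second moment, the $L^1$ distance is $O(t^{-1/(d+2+2s)})$, and this rate is optimal. The conditional convergence theorem of Segatti and V\'azquez is thus made unconditional and quantitative.

We also prove that the source-type solution and the stationary profile are unique, and we obtain the sharp energy--dissipation inequality. The proofs rest on two sharp inequalities for fractional Sobolev forms, in which the Barenblatt profile gives equality.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper is concerned with the large time behaviour of the nonnegative solutions of
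\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u-\div(u\nabla p)=0 &\hbox{in }\Rd\times(0,+\infty),\\
p=\Ls u &\hbox{in }\Rd\times(0,+\infty),\\
u(\cdot,0)=\mu_0 &\hbox{in }\Rd,
\end{cases}
\end{equation}
where $\Ls=(-\Delta)^s$, $s\in(0,1)$, $d\ge1$, and the datum has finite mass $M>0$. The equation has order $2+2s$, and no comparison principle is available. The endpoints $s=0$ and $s=1$ are the Porous Medium Equation and the Thin Film Equation. Nonlocal models of this kind describe hydraulic fractures \cite{IM}.

Segatti and V\'azquez \cite{SV} constructed weak solutions of \eqref{eq:main} and found the self-similar solution
\begin{equation}\label{eq:U}
U(x,t)=t^{-\alpha}V(xt^{-\beta}),\qquad V(y)=C_0\big(R_M^2-|y|^2\big)_+^{1+s},
\end{equation}
where $\beta=1/(d+2+2s)$, $\alpha=d\beta$, $C_0=C_0(d,s)$, and $R_M$ is fixed by the mass. Their main asymptotic result \cite[Theorem 5.9]{SV} states that $u(t)-U(t)\to0$ in $L^1(\Rd)$ for data with finite energy, entropy and second moment, under two hypotheses on the solution itself. The first is that $x\cdot\nabla u(t)\in L^2(\Rd)$. The second is that every cluster point of the rescaled orbit has a connected positivity set. The proof is by compactness and gives no rate.

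Lisini \cite{Li} later constructed solutions as a Wasserstein gradient flow. Delgadino and Vaughan \cite{DV} used continuous Steiner symmetrization to prove uniqueness of the stationary profile without connectedness, for $s<1/2$ and among compactly supported Lipschitz functions. On bounded domains, existence, finite speed of propagation and $\alpha$-entropy estimates are studied in \cite{DLST,ST}. To our knowledge, neither unconditional convergence nor a rate of convergence has been obtained for \eqref{eq:main} for any $s\in(0,1)$. For the related model with $-1<s<0$, see \cite{CHSV} for a rate in one dimension and \cite{CGPS} for recent convergence results.

Our main result is Theorem \ref{th:main}. It states that \emph{every} weak solution satisfies
\[
\|u(t)-U(t)\|_{L^1(\Rd)}\longrightarrow0\qquad\hbox{as }t\to+\infty.
\]
The datum may be any finite measure. The solution need not come from an approximation scheme, nor satisfy an energy or entropy inequality. If $M_2:=\int|x|^2\d\mu_0$ is finite, then
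\begin{equation}\label{eq:intro_rate}
\|u(t)-U(t)\|_{L^1(\Rd)}\le C\,M_2^{1/2}\,t^{-\beta},\qquad W_2^2\big(u(t),U(t)\big)\le M_2,
\end{equation}
where $W_2$ is the Wasserstein distance and $C=C(d,s,M)$. Translates of $U$ show that the exponent in the first estimate and the constant in the second are optimal.

A second issue is uniqueness. The case $M_2=0$ of \eqref{eq:intro_rate} shows that $U$ is the only weak solution with datum $M\delta_0$. It follows that the rescaled equation has exactly one stationary state of mass $M$, so there are no multi-bump states (Corollary \ref{cor:unique}). Both questions were posed in \cite[Section 7]{SV}. For $s=1$ and $d=1$, uniqueness of the source-type solution was studied in \cite{MMT}.

A third issue is the decay of the energy. In Theorem \ref{th:energy} we prove the energy--dissipation inequality with its best constant. It yields convergence of the rescaled solutions in $H^s(\Rd)$, again with a sharp estimate, for solutions that satisfy the energy inequality between almost any two times.

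Let us describe the method. The function $V$ is also the Barenblatt profile of the Porous Medium Equation with exponent $m=(2+s)/(1+s)$. For $s=1$, Carrillo and Toscani \cite{CT02} showed in one dimension that the entropy of this second order equation decays along the thin film flow, and Matthes, McCann and Savar\'e \cite{MMS} treated all dimensions. The coincidence of the profiles for $0<s<1$ was pointed out in \cite{SV} as a subject for further study. We follow this strategy. The local proofs rely on integrations by parts that are not available here, and we replace them with the inequalities
\begin{align*}
\int_{\Rd} f^{1+s}(-\Delta)^sf^{1+s}&\le C\Big(\int_{\Rd} f^{1+s}|\nabla f|^2\Big)^{s}\Big(\int_{\Rd} f^{2+s}\Big)^{1-s},\\
\int_{\Rd} f^{2+s}(-\Delta)^{1+s}f^{1+s}&\ge c\,\Big(\int_{\Rd} f^{1+s}|\nabla f|^2\Big)^{1+s}\Big(\int_{\Rd} f^{2+s}\Big)^{-s},
\end{align*}
for $f\ge0$, with the constants that give equality for $f=(1-|x|^2)_+$. They are the main novelty of the paper. We reduce them to one dimension by integrating over lines, as in \cite{LS}. On a line, we compare the graph of $f$ with all the parabolas of a fixed curvature and count crossings. This is a calibration argument in the spirit of Crofton's formula; a different use of fields of extremals for nonlocal energies can be found in \cite{CEF}.

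\medskip

\noindent{\sc Outline of results.}
Section \ref{sec:prelim} contains notation and two preliminary lemmas. The sharp inequalities are proved in Section \ref{sec:ineq}. In Section \ref{sec:weak} we derive entropy and moment estimates for arbitrary weak solutions. The asymptotic and uniqueness theorems are in Section \ref{sec:long}, and Section \ref{sec:open} lists some remaining questions.

\section{\bf Preliminary Material}\label{sec:prelim}

Throughout the paper
\[
\sigma:=1+s,\qquad m:=1+\frac1\sigma\in(1,2),\qquad \beta:=\frac1{d+2\sigma},\qquad\alpha:=d\beta .
\]
Integrals without a domain are over the whole space. We write
$\langle g_1,g_2\rangle_r:=\int|\omega|^{2r}\hat g_1\overline{\hat g_2}\d\omega$ and $[g]_r^2:=\langle g,g\rangle_r$. Thus $\langle g_1,g_2\rangle_\sigma=\langle\nabla g_1,\nabla g_2\rangle_s$ and
\begin{equation}\label{eq:gagliardo}
\langle g_1,g_2\rangle_s=\frac{c_{d,s}}2\iint\frac{(g_1(x)-g_1(y))(g_2(x)-g_2(y))}{|x-y|^{d+2s}}\d x\d y .
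\end{equation}
We work in the cone
\[
\cK:=\{v\in H^\sigma(\Rd)\cap L^1(\Rd):\ v\ge0,\ v\not\equiv0\}.
\]
If $v\in\cK$, then $\Ls v\in L^2$ and $v\in L^m$. For a vector field $X$ that is bounded together with its gradient, we set
\begin{equation}\label{eq:B}
B(v,X):=\int\Ls v\,\div(vX)\d x=-\langle\nabla v,vX\rangle_s .
\end{equation}

\subsection{A virial identity}
The following formula is a variant of the fractional Pohozaev identities of \cite{DFW}.

\begin{lemma}\label{lem:virial}
For $v\in H^\sigma(\Rd)$ and $X\in C_c^\infty(\Rd;\Rd)$,
\begin{align*}
B(v,X)={}&\frac{(d+2s)c_{d,s}}4\iint(v(x)-v(y))^2\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^{d+2s+2}}\d x\d y\\
&+\frac12\int v^2\,\Ls(\div X)\d x .
\end{align*}
\end{lemma}

\begin{proof}
Both sides are continuous on $H^\sigma$, so we may take $v\in C^\infty_c$. Let $D=\div X$ and $\Gamma(z)=\frac14c_{d,s}|z|^{-d-2s}$. By \eqref{eq:gagliardo} and an integration by parts,
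\begin{align*}
\langle v,X\cdot\nabla v\rangle_s&=\iint\Gamma(x-y)\,(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y)(v(x)-v(y))^2\\
&=-\iint(v(x)-v(y))^2\big[(D(x)+D(y))\Gamma(x-y)+(X(x)-X(y))\cdot\nabla\Gamma(x-y)\big].
\end{align*}
The boundary term on $|x-y|=\delta$ is $O(\delta^{2-2s})$ and disappears in the limit. Moreover,
\[
\langle v,vD\rangle_s=\iint(v(x)-v(y))^2(D(x)+D(y))\Gamma(x-y)+\frac12\langle v^2,D\rangle_s .
\]
The sum of the two identities is the claim.
\end{proof}

Fix a smooth, concave, nondecreasing function $\chi$ with $\chi(r)=r$ on $[0,1]$ and $\chi$ constant on $[2,\infty)$. Let $\phi_R(x):=R^2\chi(|x|^2/2R^2)$. Then $\phi_R$ is bounded, $\phi_R\uparrow|x|^2/2$ as $R\to\infty$, $|\nabla\phi_R|\le|x|$, and $-CI\le D^2\phi_R\le I$. Lemma \ref{lem:virial} and dominated convergence give
\begin{equation}\label{eq:virial}
\begin{gathered}
B(v,\nabla\phi_R)\le\frac{d+2s}2[v]_s^2+CR^{-2s}\|v\|_{L^2}^2,\\
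\lim_{R\to\infty}B(v,\nabla\phi_R)=\frac{d+2s}2[v]_s^2 .
\end{gathered}
\end{equation}

\subsection{The profile and the functionals}
Dyda \cite{Dy} proved that, for $|y|<1$,
\[
\Ls(1-|y|^2)_+^\sigma=\kappa_{s,d}\Big(1-\frac{d+2s}{d}|y|^2\Big),\qquad \kappa_{s,d}=\frac{4^s\Gamma(s+2)\Gamma(s+d/2)}{\Gamma(d/2)},
\]
where $\Gamma$ now denotes Euler's function. In \eqref{eq:U} we take $C_0=\alpha/(2(d+2s)\kappa_{s,d})$, and we choose $R_M$ so that $\int V=M$. Since $\hat V(\omega)=O(|\omega|^{-\sigma-(d+1)/2})$, we have $V\in\cK$. Let
\[
\Pi(r):=\frac\beta2\Big(\frac r{C_0}\Big)^{1/\sigma},\qquad G(r):=\frac1m\,r\,\Pi(r),
\]
so that $G'=\Pi$. Then
\begin{equation}\label{eq:profile}
\nabla\Ls V=\nabla\Pi(V)=-\beta y\qquad\hbox{in }B_{R_M}.
\end{equation}
The entropy and the energy are
\[
\cN(v):=\int G(v),\qquad\cH(v):=\cN(v)+\frac\beta2\int|y|^2v,\qquad\cE(v):=\frac12[v]_s^2+\frac\beta2\int|y|^2v .
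\]
The function $\Ls V+\beta|y|^2/2$ is continuous, and it is constant in $B_{R_M}$. Outside this ball it increases along rays, since there $\Ls V(y)=-c_{d,s}\int V(x)|x-y|^{-d-2s}\d x$. Expanding the square, we obtain for $v\in\cK$ of mass $M$
\begin{equation}\label{eq:Ecoercive}
\cE(v)-\cE(V)\ge\frac12[v-V]_s^2 .
\end{equation}

It is convenient to use the normalized quantities
\[
P(v):=\frac\alpha\sigma\,\cN(v),\qquad Q(v):=\int_{\{v>0\}}v\,|\nabla\Pi(v)|^2,\qquad A(v):=\frac{\beta(d+2s)}2[v]_s^2 .
\]
They agree at the profile:
\begin{equation}\label{eq:Pstar}
P(V)=Q(V)=A(V)=P_*:=\beta^2\int|y|^2V .
\end{equation}
For $Q$ this is \eqref{eq:profile}. For $P$, integrate $\nabla G(V)=-\sigma\beta yV$ against $y$. For $A$, use \eqref{eq:virial} and note that $B(V,\nabla\phi_R)=\beta\int|y|^2V$ for large $R$.

We quote two results from the theory of the Porous Medium Equation. For $v\in\cK$ of mass $M$,
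\begin{equation}\label{eq:GN}
\frac{Q(v)}{P_*}\ge\Big(\frac{P(v)}{P_*}\Big)^\nu,\qquad\nu:=1+\frac1\alpha=2+\frac{2\sigma}d,
\end{equation}
and
\begin{equation}\label{eq:Tal}
\frac\beta2W_2^2(v,V)\le\cH(v)-\cH(V).
\end{equation}
Written for $v^{m-1/2}$, \eqref{eq:GN} is the sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD} (see \cite{Na} for $d=1$). It is the scale invariant form of the entropy--dissipation inequality of \cite{CT00,Ot}. Inequality \eqref{eq:Tal} is due to Otto \cite{Ot}; here $W_2$ is defined with couplings of total mass $M$. By \eqref{eq:GN} and convexity,
\begin{equation}\label{eq:D}
\cD(v):=Q(v)-P_*-\nu\,(P(v)-P_*)\ge0 .
\end{equation}

\subsection{Nonnegative functions in $H^{1+s}$}
The next lemma is a form of the smooth truncation principle of Maz'ya and Adams \cite{Ad}. Its first part is related to \cite{LV}. We give a short proof.

\begin{lemma}\label{lem:hardy}
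Let $0\le w\in H^\sigma(\Rd)$. Then
\begin{equation}\label{eq:hardy}
\int_{\{w>0\}}\frac{|\nabla w|^{2\sigma}}{w^{2s}}\le C[w]_\sigma^2 .
\end{equation}
Let $b$ be measurable with $|b|\le L$, and assume that for a.a.\ $(x,y)$ with $w(x)>0$
\begin{equation}\label{eq:bcond}
\begin{split}
|\nabla w(x)|\,|b(x)-b(y)|\le{}& L\,|\nabla w(x)-\nabla w(y)|\\
&+L\,|\nabla w(x)|\min\Big\{1,\frac{|w(x)-w(y)|}{w(x)}\Big\}.
\end{split}
\end{equation}
Then $\|b\nabla w\|_{H^s}\le CL\|w\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
Let $T(x,h)=w(x+h)-w(x)-h\cdot\nabla w(x)$ and $S(x)=\int T(x,h)^2|h|^{-d-2\sigma}\d h$. By Plancherel's theorem, $\int S=C[w]_\sigma^2$. Since $\nabla w=0$ a.e.\ on $\{w=0\}$, we only consider points where $\varrho:=w(x)/|\nabla w(x)|\in(0,\infty)$.

If $|h|>4\varrho$ and $h\cdot\nabla w(x)\le-\frac12|h||\nabla w(x)|$, then $w(x+h)\ge0$ implies $T(x,h)\ge\frac14|h||\nabla w(x)|$. Hence $|\nabla w(x)|^2\varrho^{-2s}\le CS(x)$, which proves \eqref{eq:hardy}. Splitting the next integral at $|h|=\varrho$, we also get
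\begin{align*}
&|\nabla w(x)|^2\int\min\Big\{1,\frac{|w(x+h)-w(x)|}{w(x)}\Big\}^2\frac{\d h}{|h|^{d+2s}}\\
&\qquad\le C\frac{|\nabla w(x)|^2}{\varrho^{2s}}+\frac2{\varrho^2}\int_{|h|<\varrho}\frac{|h|^2|\nabla w(x)|^2+T(x,h)^2}{|h|^{d+2s}}\d h\le CS(x).
\end{align*}
The second claim now follows from \eqref{eq:gagliardo} and
\[
|(b\nabla w)(x)-(b\nabla w)(y)|\le|\nabla w(x)||b(x)-b(y)|+L|\nabla w(x)-\nabla w(y)| .\qedhere
\]
\end{proof}

For $\psi$ locally Lipschitz on $(0,\infty)$, with $\psi(0)=0$, let $\|\psi\|_*:=\|\psi\|_{L^\infty}+\|r\psi'(r)\|_{L^\infty}$. If this norm is finite, then $b=\psi(w)$ satisfies \eqref{eq:bcond} with $L=C\|\psi\|_*$. Writing $\Psi(r)=\int_0^r\psi$, we can therefore define for $v\in\cK$
\begin{equation}\label{eq:Jpsi}
J_\psi(v):=\langle\nabla v,\psi(v)\nabla v\rangle_s=\langle v,\Psi(v)\rangle_\sigma,\qquad|J_\psi(v)|\le C\|\psi\|_*\|v\|_{H^\sigma}^2 .
\end{equation}
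If $\psi^j\to\psi$ pointwise and $\|\psi^j\|_*$ is bounded, then $\psi^j(v)\nabla v\rightharpoonup\psi(v)\nabla v$ in $H^s$, so $J_{\psi^j}(v)\to J_\psi(v)$.

The formal dissipation of $\cN$ along \eqref{eq:main} is $J_\psi$ with $\psi(r)=r\Pi'(r)$, which is unbounded. We define
\[
\psi_n(r):=\min\{r\Pi'(r),n\},\qquad J(v):=\liminf_{n\to\infty}J_{\psi_n}(v).
\]
Each $\psi_n$ is nonnegative and concave. By \eqref{eq:B} and \eqref{eq:profile},
\begin{equation}\label{eq:JV}
J(V)=\langle\nabla V,V\nabla\Pi(V)\rangle_s=\beta B(V,\nabla\phi_R)=P_*\qquad\hbox{for large }R.
\end{equation}

\section{\bf Two sharp inequalities}\label{sec:ineq}

\begin{theor}\label{th:ineq}
For every $v\in\cK$ we have $J_{\psi_n}(v)\ge0$ for all $n$, and
\begin{equation}\label{eq:sharp}
A(v)\le Q(v)^sP(v)^{1-s},\qquad J(v)\ge Q(v)^{1+s}P(v)^{-s}.
\end{equation}
Equality holds in both inequalities for $v=V$.
\end{theor}

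The value $Q(v)=+\infty$ is allowed. When $Q$ is finite, Young's inequality gives
\begin{equation}\label{eq:linear}
A\le sQ+(1-s)P,\qquad Q^{\sigma}P^{-s}\ge\sigma Q-sP\ge A+Q-P .
\end{equation}
The proof of the theorem occupies the rest of the section.

\subsection{Comparison with parabolas}
Let $k:\R^2\to[0,\infty)$ be Borel, symmetric, locally bounded, and zero outside $(0,\infty)^2$. Set $W(a,b):=\int_0^a\int_0^bk$. Fix $h>0$ and $\gamma\in\{0,1\}$. For numbers $f\ge0$, $q\in\R$ and $l\in(0,h)$, let
\begin{equation}\label{eq:K}
\begin{gathered}
k_l(f,q):=k\big(f-ql-\gamma l^2,\ f+q(h-l)-\gamma(h-l)^2\big),\\
K_h(f,q):=\int_0^hk_l(f,q)\d l .
\end{gathered}
\end{equation}
The two arguments of $k$ are the values at $0$ and $h$ of the parabola with second derivative $-2\gamma$ that has height $f$ and slope $q$ at $l$.

\begin{lemma}\label{lem:parabola}
There is a function $e_h$ on $[0,\infty)$ with
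\begin{equation}\label{eq:eh}
0\le e_h(f)\le\min\Big\{W(f,f),\ \gamma h^4\sup_{[0,f]^2}k\Big\}
\end{equation}
such that, for every locally absolutely continuous $f:\R\to[0,\infty)$ with $W(2f,2f)\in L^1(\R)$,
\begin{equation}\label{eq:twopoint}
\begin{split}
&\int\big[W(f(x),f(x))-W(f(x),f(x+h))\big]\d x\\
&\qquad\le\int\Big[e_h(f)+h\int_0^{|f'|}(|f'|-q)K_h(f,q)\d q\Big]\d x .
\end{split}
\end{equation}
If $\gamma=1$, equality holds for $f(x)=(c-(x-x_0)^2)_+$, for all $c$ and $x_0$. If $\gamma=1$ and $k$ is homogeneous of degree $j$, then $e_{\lambda h}(\lambda^2f)=\lambda^{2j+4}e_h(f)$ for $\lambda>0$.
\end{lemma}

\begin{proof}
{\sc Step 1.} Consider the parabolas $z\mapsto\lambda+\mu z-\gamma z^2$ on $I=[-h/2,h/2]$. Let $a(\lambda,\mu)$ and $b(\lambda,\mu)$ be their values at the left and right endpoint, so that $\d a\d b=h\d\lambda\d\mu$. For fixed $x$, define
\[
T_\mu(\lambda):=\int_{-\infty}^\lambda k\big(a(\lambda',\mu),b(\lambda',\mu)\big)\d\lambda',\qquad\theta_\mu(z):=T_\mu\big(f(x+z)-\mu z+\gamma z^2\big).
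\]
The function $T_\mu$ is nonnegative, nondecreasing and locally Lipschitz. A parabola lies below $f(x+\cdot)$ at $z$ exactly when $\lambda<f(x+z)-\mu z+\gamma z^2$. Therefore
\begin{equation}\label{eq:Wmin}
W\big(f(x-h/2),f(x+h/2)\big)=h\int\min\{\theta_\mu(-h/2),\theta_\mu(h/2)\}\d\mu .
\end{equation}
Every absolutely continuous function $\theta$ on $I$ satisfies
\begin{equation}\label{eq:theta}
\min\{\theta(-h/2),\theta(h/2)\}\ge\theta(0)-\int_{-h/2}^0(\theta')_+-\int_0^{h/2}(\theta')_- ,
\end{equation}
with equality if $\theta$ is monotone. With $l=z+h/2$ and $q=\mu-2\gamma z$, we have
\[
\theta_\mu'(z)=k_l\big(f(x+z),q\big)\,\big(f'(x+z)-q\big)\qquad\hbox{for a.a. }z .
\]
We insert \eqref{eq:theta} in \eqref{eq:Wmin}, integrate in $x$, and translate $x$ for each fixed $z$. This gives
\begin{equation}\label{eq:Lambda}
\int W(f(x),f(x+h))\d x\ge\int\Lambda(f,f')\d x,
\end{equation}
where
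\begin{align*}
\Lambda(f,\eta):=h\int T_\mu(f)\d\mu&-h\int_0^{h/2}\!\!\int k_l(f,q)(\eta-q)_+\d q\d l\\
&-h\int_{h/2}^h\!\int k_l(f,q)(q-\eta)_+\d q\d l .
\end{align*}
The first term of $\Lambda$ is at most $W(2f,2f)$, and the other two integrands are nonnegative. Hence the exchange of integrals is justified by Tonelli's theorem.

{\sc Step 2.} The function $\Lambda$ is finite. Indeed, $k_l(f,q)\neq0$ forces $q>-2f/h$ when $l<h/2$, and $q<2f/h$ when $l>h/2$. The substitution $(l,q)\mapsto(h-l,-q)$ shows that $\Lambda$ is even in $\eta$. Moreover, $\partial_\eta\Lambda$ is locally Lipschitz in $\eta$ and $\partial^2_\eta\Lambda=-hK_h(f,\eta)$. Thus
\[
\Lambda(f,\eta)=\Lambda(f,0)-h\int_0^{|\eta|}(|\eta|-q)K_h(f,q)\d q .
\]
We obtain \eqref{eq:twopoint} with $e_h(f):=W(f,f)-\Lambda(f,0)$. The homogeneity of $e_h$ follows from this definition by scaling.

To prove \eqref{eq:eh}, apply the pointwise part of Step 1 to a constant function $f$. Then $\theta_\mu$ is a nondecreasing function of a convex function, so the right-hand side of \eqref{eq:theta} equals $\min_I\theta_\mu$. Hence $\Lambda(f,0)=h\int\min_I\theta_\mu\d\mu$, which lies between $0$ and $W(f,f)$ by \eqref{eq:Wmin}. The minimum is attained at an endpoint unless $|\mu|<\gamma h$. In that case it differs from the smaller endpoint value by at most $\frac14h^2\sup_{[0,f]^2}k$. This proves \eqref{eq:eh}.

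{\sc Step 3.} Let $\gamma=1$ and $f=(c-(\cdot-x_0)^2)_+$. A concave parabola with $a,b>0$ is positive on $I$, so $T_\mu(\lambda)=0$ whenever $z\in I$ and $\lambda\le-\mu z+z^2$. We may therefore drop the positive part in $f$ and write
\[
\theta_\mu(z)=T_\mu\big(c-(x+z-x_0)^2-\mu z+z^2\big).
\]
The argument of $T_\mu$ is affine in $z$. Hence $\theta_\mu$ is monotone, and equality holds in \eqref{eq:theta} and \eqref{eq:Lambda}.
\end{proof}

\subsection{Two integrals}
We take $\gamma=1$ and the kernels
\[
k^0(a,b)=(a_+b_+)^s,\qquad k^1(a,b)=(a_+b_+)^s(a+b).
\]
The corresponding functions are denoted by $W^i$, $K^i_h$ and $e^i_h$. The key fact is that the following integrals do not depend on the slope $q$.

\begin{lemma}\label{lem:integrals}
There is $c_s\in(0,\infty)$ such that, for $f\ge0$ and $q\in\R$,
\begin{gather}
\int_0^\infty K^0_h(f,q)\frac{\d h}{h^{2s}}=c_sf^\sigma,\label{eq:int0}\\
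\int_0^\infty\big(2f^{1+2s}h-K^1_h(f,q)\big)\frac{\d h}{h^{2\sigma}}=\frac\pi{\sin\pi s}f^\sigma,\label{eq:int1}\\
\int_0^\infty\big|2f^{1+2s}h-K^1_h(f,q)\big|\frac{\d h}{h^{2\sigma}}\le Cf(f+q^2)^s.\label{eq:int2}
\end{gather}
\end{lemma}

\begin{proof}
For $f=0$ all the integrands vanish, so let $f>0$.

{\sc Step 1.} For $l,r>0$ put $h=l+r$, $a=f-ql-l^2$ and $b=f+qr-r^2$. Let $\Omega$ be the set of $(l,r)$ for which $a,b>0$. On $\Omega$ define $\bar a=a/h$, $\bar b=b/h$ and $\tau=\bar a\bar b$. A direct computation gives
\begin{equation}\label{eq:algebra}
(\bar b+r)-(\bar a+l)=q,\qquad(\bar a+l)(\bar b+r)=f+\tau .
\end{equation}
Hence
\[
l=S_--\bar a,\qquad r=S_+-\bar b,\qquad\hbox{where }S_\pm=\frac{S\pm q}2,\quad S=\sqrt{q^2+4f+4\tau}.
\]
Conversely, if $\bar a,\bar b,l,r>0$ satisfy \eqref{eq:algebra} with $\tau=\bar a\bar b$, then $a=h\bar a$ and $b=h\bar b$. Thus $(l,r)\mapsto(\tau,\bar a)$ is a bijection from $\Omega$ onto $\{\tau>0,\ \tau/S_+<\bar a<S_-\}$. Since $\d S_\pm/\d\tau=1/S$ and $S=\bar a+\bar b+h$, we find
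\[
\d l\d r=\Big(1-\frac{\bar a+\bar b}S\Big)\d\bar a\d\bar b=\frac hS\,\frac{\d\tau\d\bar a}{\bar a}.
\]
Using $S_+S_-=f+\tau$, we compute
\[
\int_{\tau/S_+}^{S_-}\frac{\d\bar a}{\bar a}=\log\Big(1+\frac f\tau\Big),\qquad\int_{\tau/S_+}^{S_-}\frac{\bar a+\tau/\bar a}{S}\,\frac{\d\bar a}{\bar a}=\frac f{f+\tau}.
\]
Therefore, for every Borel function $\Phi\ge0$,
\begin{align}
\iint_\Omega\Phi(\tau)\d l\d r&=\int_0^\infty\Phi(\tau)\Big[\log\Big(1+\frac f\tau\Big)-\frac f{f+\tau}\Big]\d\tau,\label{eq:push0}\\
\iint_\Omega\Phi(\tau)\frac{a+b}{h^2}\d l\d r&=\int_0^\infty\Phi(\tau)\frac f{f+\tau}\d\tau.\label{eq:push1}
\end{align}
The bracket in \eqref{eq:push0} is positive, and it is $O(\tau^{-2})$ at infinity. The choice $\Phi(\tau)=\tau^s$ gives \eqref{eq:int0}.

{\sc Step 2.} Let $R=(f+q^2)^{1/2}$ and $h_0=f/(4R)$. For $h\le h_0$ we have $a,b\in[f/2,2f]$ and $|a-f|+|b-f|\le2Rh$. Expand $k^1$ to first order at $(f,f)$. The linear term is a multiple of $f^{2s}(q(r-l)-l^2-r^2)$, and $q(r-l)$ has zero integral over $l\in(0,h)$. Hence
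\[
\big|K_h^1-2f^{1+2s}h\big|\le Cf^{2s-1}R^2h^3\qquad\hbox{for }h\le h_0 .
\]
So the range $h\le h_0$ contributes at most $CfR^{2s}$ to \eqref{eq:int2}. The term $2f^{1+2s}h$ on the range $h>h_0$ contributes at most the same amount. Finally, for $h>h_0$ we have $\bar a,\bar b\le5R$, and \eqref{eq:push1} gives
\[
\int_{h_0}^\infty K_h^1\frac{\d h}{h^{2\sigma}}\le\int_0^{25R^2}\frac{\tau^sf}{f+\tau}\d\tau\le CfR^{2s}.
\]
This proves \eqref{eq:int2}.

{\sc Step 3.} Let $K_{h,\zeta}$ be defined as $K^1_h$, with a complex exponent $\zeta$ in place of $s$. By the estimates of Step 2, the function
\[
Z(\zeta)=\int_0^{h_0}\frac{K_{h,\zeta}-2f^{1+2\zeta}h}{h^{2+2\zeta}}\d h+\int_{h_0}^\infty\frac{K_{h,\zeta}}{h^{2+2\zeta}}\d h-\frac{f^{1+2\zeta}h_0^{-2\zeta}}\zeta
\]
is holomorphic for $|\operatorname{Re}\zeta|<1$, $\zeta\ne0$. For $-1<\zeta<0$, formula \eqref{eq:push1} gives
\[
Z(\zeta)=\int_0^\infty\frac{K_{h,\zeta}}{h^{2+2\zeta}}\d h=\int_0^\infty\frac{\tau^\zeta f}{f+\tau}\d\tau=-\frac{\pi f^{1+\zeta}}{\sin\pi\zeta}.
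\]
By analytic continuation the last expression equals $Z(\zeta)$ also at $\zeta=s$. Since $-Z(s)$ is the left-hand side of \eqref{eq:int1}, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th:ineq}}
In Steps 1--3 the function $v$ is defined on the line, with $0\le v\in H^\sigma(\R)\cap L^1(\R)$. In particular it is bounded. Let $D_hg=g(\cdot+h)-g$. By Plancherel's theorem, with positive constants $c$,
\begin{align}
[g]_s^2&=c\int_0^\infty\!\!\int(D_hg)^2\d x\,\frac{\d h}{h^{1+2s}},\label{eq:rep0}\\
\langle g_1,g_2\rangle_\sigma&=c\int_0^\infty\!\!\int\big(h^2g_1'g_2'-D_hg_1\,D_hg_2\big)\d x\,\frac{\d h}{h^{1+2\sigma}}.\label{eq:rep1}
\end{align}

{\sc Step 1: positivity.} Let $\psi=\psi_n$. We apply Lemma \ref{lem:parabola} to $v$, with $\gamma=0$ and $k(a,b)=\psi(a)+\psi(b)$ on $(0,\infty)^2$. Here $e_h=0$ and $W(a,b)=\Psi(a)b+a\Psi(b)$, so the left-hand side of \eqref{eq:twopoint} is $\int D_hv\,D_h\Psi(v)$.

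We claim that $K_h(v,q)\le2h\psi(v)$ for $q>0$. This is clear if $v=0$. If $v>0$, concavity provides $c_0,c_1\ge0$ such that $\psi(r)\le c_0+c_1r$ on $[0,\infty)$, with equality at $r=v$. With $L=\min\{h,v/q\}$ we get
\[
K_h(v,q)\le2c_0L+c_1\big(2vL+qL(h-L)\big)\le2c_0h+c_1v(h+L)\le2h\psi(v).
\]
Hence $\int D_hv\,D_h\Psi(v)\le h^2\int\psi(v)|v'|^2$, and \eqref{eq:rep1} gives $J_{\psi_n}(v)\ge0$.

{\sc Step 2: the first inequality on the line.} Let $f=(v/C_0)^{1/\sigma}$. Applying \eqref{eq:hardy} to bound the derivatives of $(v+\eps)^{1/\sigma}$, we see that $f$ is locally absolutely continuous with $f'\in L^{2\sigma}(\R)$. By \eqref{eq:eh} and homogeneity,
\[
\int_0^\infty e_h^0(f)\frac{\d h}{h^{1+2s}}=c'f^{\sigma+1},\qquad\int_0^\infty e_h^1(f)\frac{\d h}{h^{1+2\sigma}}=c''f^{\sigma+1},
\]
with finite constants. Since $W^0(a,b)=(ab)^\sigma/\sigma^2$, the left-hand side of \eqref{eq:twopoint} for $k^0$ is a positive multiple of $\int(D_hv)^2$. We integrate against $h^{-1-2s}\d h$ and use \eqref{eq:rep0} and \eqref{eq:int0}. The result is
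\begin{equation}\label{eq:line0}
[v]_s^2\le C_1\int f^\sigma|f'|^2+C_2\int f^{\sigma+1},
\end{equation}
with constants $C_1,C_2\ge0$ independent of $v$, and with equality when $f=(c-(x-x_0)^2)_+$.

{\sc Step 3: the second inequality on the line.} Now
$\sigma(\sigma+1)W^1(a,b)=a^{\sigma+1}b^\sigma+a^\sigma b^{\sigma+1}$. So the left-hand side of \eqref{eq:twopoint} for $k^1$ equals $\int D_hf^\sigma D_hf^{\sigma+1}/(\sigma(\sigma+1))$. Moreover,
\[
\frac{h^2(f^\sigma)'(f^{\sigma+1})'}{\sigma(\sigma+1)}=h^2f^{1+2s}|f'|^2=h\int_0^{|f'|}(|f'|-q)\,2f^{1+2s}h\d q .
\]
Since $v$ is bounded, $f^{\sigma+1}\in H^\sigma(\R)$ by Lemma \ref{lem:hardy}. Thus \eqref{eq:rep1} and \eqref{eq:twopoint} show that $\langle f^\sigma,f^{\sigma+1}\rangle_\sigma$ is at least a positive multiple of
\[
\int_0^\infty\!\!\int\Big[h\int_0^{|f'|}(|f'|-q)\big(2f^{1+2s}h-K^1_h(f,q)\big)\d q-e_h^1(f)\Big]\d x\,\frac{\d h}{h^{1+2\sigma}} .
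\]
By \eqref{eq:int2}, this integral converges absolutely, with the bound $C\int(f|f'|^{2\sigma}+f^{\sigma+1})<\infty$. Fubini's theorem and \eqref{eq:int1} give
\begin{equation}\label{eq:line1}
\langle f^\sigma,f^{\sigma+1}\rangle_\sigma\ge C_3\int f^\sigma|f'|^2-C_4\int f^{\sigma+1},
\end{equation}
with $C_3>0$, $C_4\ge0$, and again with equality when $f=(c-(x-x_0)^2)_+$. For all large $n$, the left-hand side is a fixed positive multiple of $J_{\psi_n}(v)$.

{\sc Step 4: integration over lines.} Let now $v\in\cK$. For $e\in\mathbb S^{d-1}$ and $x'\in e^\perp$, write $g^{e,x'}(z)=g(x'+ze)$. Since $|\omega|^{2r}$ is a multiple of $\int_{\mathbb S^{d-1}}|e\cdot\omega|^{2r}\d e$, we have for $g_1,g_2\in H^r(\Rd)$
\[
\langle g_1,g_2\rangle_r=c(d,r)\int_{\mathbb S^{d-1}}\int_{e^\perp}\langle g_1^{e,x'},g_2^{e,x'}\rangle_r\d x'\d e .
\]
Steps 1--3 apply to almost every restriction of $v$. By Step 1, $J_{\psi_n}(v)\ge0$, and Fatou's lemma can be used as $n\to\infty$. Note that $Q$ and $P$ are multiples of $\int f^\sigma|\nabla f|^2$ and $\int f^{\sigma+1}$. Integrating \eqref{eq:line0} and \eqref{eq:line1} over all lines, we obtain
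\begin{equation}\label{eq:unknown}
A(v)\le\vartheta_1Q(v)+\vartheta_2P(v),\qquad J(v)\ge\vartheta_3Q(v)-\vartheta_4P(v),
\end{equation}
with constants that depend only on $d$ and $s$, and $\vartheta_3>0$. The profile $V$ is bounded, and on every line $(V/C_0)^{1/\sigma}$ has the form $(c-(z-z_0)^2)_+$. Hence equality holds in \eqref{eq:unknown} for $v=V$.

{\sc Step 5: the constants.} Applied to $v(\lambda\,\cdot)$, \eqref{eq:unknown} becomes
\[
\lambda^{2s}A(v)\le\vartheta_1\lambda^2Q(v)+\vartheta_2P(v),\qquad\lambda^{2\sigma}J(v)\ge\vartheta_3\lambda^2Q(v)-\vartheta_4P(v).
\]
For $v=V$, by \eqref{eq:Pstar} and \eqref{eq:JV}, this reads $\lambda^{2s}\le\vartheta_1\lambda^2+\vartheta_2$ and $\lambda^{2\sigma}\ge\vartheta_3\lambda^2-\vartheta_4$ for all $\lambda>0$, with equality at $\lambda=1$. Therefore
\[
\vartheta_1=s,\qquad\vartheta_2=1-s,\qquad\vartheta_3=\sigma,\qquad\vartheta_4=s .
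\]
If $Q(v)<\infty$, the choice $\lambda^2=P(v)/Q(v)$ gives \eqref{eq:sharp}. If $Q(v)=\infty$, then $J(v)=\infty$ by \eqref{eq:unknown}. \qed

\section{\bf Estimates for weak solutions}\label{sec:weak}

\begin{defn}\label{def:weak}{\sl
Let $\mu_0$ be a nonnegative Borel measure on $\Rd$ of mass $M\in(0,\infty)$. A function $u\ge0$ is a weak solution of \eqref{eq:main} if
\begin{enumerate}
\item $u\in L^2_{loc}((0,\infty);H^{1+s}(\Rd))$ and $u(t)\in L^1(\Rd)$ for a.a.\ $t$;
\item for every $\vf\in C^\infty_c(\Rd\times(0,\infty))$, with $p=\Ls u$,
\[
\iint\big(u\,\partial_t\vf+pu\,\Delta\vf+p\,\nabla u\cdot\nabla\vf\big)\d x\d t=0;
\]
\item as $t\to0$ outside a null set, $\int\vf\,u(t)\to\int\vf\d\mu_0$ for every bounded continuous $\vf$.
\end{enumerate}}
\end{defn}

By separability there is a set $\cT\subset(0,\infty)$ of full measure such that $u(t)\in H^\sigma\cap L^1$ for $t\in\cT$, property (3) holds along $\cT$, and
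\begin{equation}\label{eq:weak}
\int\vf\,u(t_2)-\int\vf\,u(t_1)=\int_{t_1}^{t_2}B(u,\nabla\vf)\d t\qquad\hbox{for }t_1,t_2\in\cT,\ \vf\in C_c^\infty(\Rd).
\end{equation}
We have
\[
|B(u,\nabla\vf)|\le C\|u\|^2_{H^\sigma}\big(\|\nabla\vf\|_{L^\infty}+\|\Delta\vf\|_{L^\infty}\big).
\]
A cut-off argument therefore extends \eqref{eq:weak} to smooth functions $\vf$ that are bounded together with their first two derivatives. In particular $\int u(t)=M$. From now on all times are taken in $\cT$, also in limits.

Every weak solution in the sense of \cite[Definition 3.1]{SV}, with a nonzero datum $u_0\in L^1(\Rd)$, satisfies Definition \ref{def:weak} with $\mu_0=u_0\d x$. Indeed, for such a solution \eqref{eq:weak} also holds with $t_1=0$. The same cut-off argument then gives conservation of mass, and (3) follows.

\subsection{Entropy Estimate}

\begin{prop}\label{prop:entropy}
Every weak solution satisfies, for $t_1<t_2$,
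\begin{equation}\label{eq:entropy}
\cN(u(t_2))+\int_{t_1}^{t_2}Q(u)^{\sigma}P(u)^{-s}\d t\le\cN(u(t_1)).
\end{equation}
In particular, $Q(u(t))<\infty$ for a.a.\ $t$.
\end{prop}

We regularize by convolution and control a commutator, in the manner of DiPerna and Lions \cite{DL}. Let $\rho(x)=c\exp(-\sqrt{1+|x|^2})$ have unit integral, and let $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$. This kernel is chosen because $|\nabla\rho|+|D^2\rho|\le C\rho$.

\begin{lemma}\label{lem:comm}
Let $\psi\in C_c^\infty(0,\infty)$, and define $F$ by $F''(r)=\psi(r)/r$ and $F(0)=F'(0)=0$. For $v\in\cK$ and $0<\eps\le1$, set $X_\eps:=\rho_\eps*\nabla F'(\rho_\eps*v)$. Then
\[
\|vX_\eps\|_{H^s}\le C_\psi\|v\|_{H^\sigma}.
\]
As $\eps\to0$, we have $X_\eps\to F''(v)\nabla v$ in $L^2$ and $vX_\eps\rightharpoonup\psi(v)\nabla v$ in $H^s$.
\end{lemma}

\begin{proof}
Let $w=\rho_\eps*v$ and $g=F''(w)\nabla w$. Since $v\ge0$, we have $|\nabla w|\le Cw/\eps$ and $|D^2w|\le Cw/\eps^2$. Also $|F''(r)|\le C/r$ and $|F'''(r)|\le C/r^2$. Hence
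\begin{equation}\label{eq:g}
|g|\le C/\eps,\qquad|\nabla g|\le C/\eps^2 .
\end{equation}
By Minkowski's inequality and translation invariance,
\[
\|vX_\eps\|_{H^s}\le\int\rho_\eps(z)\,\|v(\cdot+z)\,g\|_{H^s}\d z .
\]
Fix $z$, put $\delta=\eps+|z|$, and write $v(\cdot+z)=w+z\cdot\nabla w+r_z$.

Since $\rho$ is even, $r_z$ is obtained from $v$ by a Fourier multiplier bounded by $C\min\{\delta|\omega|,\delta^2|\omega|^2\}$. Thus $\|r_z\|_{L^2}\le C\delta^\sigma[v]_\sigma$ and $[r_z]_s\le C\delta[v]_\sigma$. By \eqref{eq:gagliardo} and \eqref{eq:g},
\[
\|r_zg\|_{H^s}\le C\big(\eps^{-1}[r_z]_s+\eps^{-\sigma}\|r_z\|_{L^2}\big)\le C(\delta/\eps)^\sigma[v]_\sigma .
\]

The remaining part is $(w+z\cdot\nabla w)g=\psi(w)\nabla w+b\nabla w$, where $b=z\cdot g$. Lemma \ref{lem:hardy} applies to $\psi(w)\nabla w$. We check that it applies to $b\nabla w$ with $L=C|z|/\eps$. We have $|b|\le L$ by \eqref{eq:g}, and this already gives \eqref{eq:bcond} when $|w(x)-w(y)|>w(x)/2$. Otherwise
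\begin{align*}
|b(x)-b(y)|&\le|z|\,|F''(w(x))|\,|\nabla w(x)-\nabla w(y)|+|z|\,|F''(w(x))-F''(w(y))|\,|\nabla w(y)|\\
&\le|z|\,|F''(w(x))|\,|\nabla w(x)-\nabla w(y)|+\frac{C|z|}\eps\,\frac{|w(x)-w(y)|}{w(x)} .
\end{align*}
Multiplying by $|\nabla w(x)|$ and using \eqref{eq:g}, we get \eqref{eq:bcond}.

Altogether $\|v(\cdot+z)g\|_{H^s}\le C(\delta/\eps)^\sigma\|v\|_{H^\sigma}$, and integration against $\rho_\eps$ gives the stated bound. Finally, $w\to v$ in $H^1$ and $F''$ is bounded and continuous, so $X_\eps\to F''(v)\nabla v$ in $L^2$. Hence $vX_\eps\to\psi(v)\nabla v$ in $L^1$, and the bound yields weak convergence in $H^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Let $\psi$ and $F$ be as in Lemma \ref{lem:comm}, and let $u_\eps=\rho_\eps*u$. By \eqref{eq:weak} with $\vf=\rho_\eps(x-\cdot)$, the function $u_\eps(x,\cdot)$ agrees on $\cT$ with a locally absolutely continuous function. Its derivative satisfies $\|\partial_tu_\eps\|_{L^1}\le C_\eps\|u\|_{H^\sigma}^2$. The ordinary chain rule, Fubini's theorem and \eqref{eq:B} give
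\[
\int F(u_\eps(t_2))-\int F(u_\eps(t_1))=\int_{t_1}^{t_2}B(u,X_\eps)\d t=-\int_{t_1}^{t_2}\langle\nabla u,uX_\eps\rangle_s\d t,
\]
where $X_\eps$ is built from $u(t)$. By Lemma \ref{lem:comm} and dominated convergence,
\begin{equation}\label{eq:chain}
\int F(u(t_2))+\int_{t_1}^{t_2}J_\psi(u)\d t=\int F(u(t_1)).
\end{equation}

Cutting off and mollifying in the variable $\log r$, we find $\psi^j\in C_c^\infty(0,\infty)$ with
\begin{equation}\label{eq:psij}
0\le\psi^j\le2\psi_n,\qquad\psi^j\to\psi_n\ \hbox{pointwise},\qquad\sup_j\|\psi^j\|_*<\infty .
\end{equation}
The corresponding functions $F$ are bounded by $2G$, and $G(u(t_i))\in L^1$. By \eqref{eq:Jpsi} and dominated convergence, \eqref{eq:chain} holds for $\psi=\psi_n$. As $n\to\infty$, the corresponding functions $F$ increase to $G$. Since $J_{\psi_n}\ge0$, Fatou's lemma and \eqref{eq:sharp} give \eqref{eq:entropy}.
\end{proof}

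\subsection{Smoothing and moments}
We pass to self-similar variables,
\[
v(y,t):=t^\alpha u(t^\beta y,t).
\]
Then $v(t)$ has mass $M$ and, at each time $t$,
\begin{equation}\label{eq:scaling}
P(v)=t^{\alpha/\sigma}P(u),\qquad Q(v)=t^{2\alpha/\sigma+2\beta}Q(u),\qquad A(v)=t^{1-2\beta}A(u).
\end{equation}

\begin{prop}\label{prop:key}
Every weak solution satisfies $\|v(t)\|_{L^m}\le\|V\|_{L^m}$. Moreover, for all $R>0$,
\begin{align}
\cN(v(t))+t^{-2\beta}\int_0^t\big[A(u(r))+r^{2\beta-1}\cD(v(r))\big]\d r&\le\cH(V),\label{eq:key}\\
\beta\int\phi_R\,v(t)-t^{-2\beta}\int_0^tA(u(r))\d r&\le\beta\int\phi_R(t^{-\beta}x)\d\mu_0+CR^{-2s},\label{eq:moment}
\end{align}
where $C=C(d,s,M)$.
\end{prop}

\begin{proof}
{\sc Step 1.} By \eqref{eq:entropy} and \eqref{eq:GN}, the function $Y(t)=P(u(t))/P_*$ is positive and nonincreasing, and almost everywhere
\[
Y'\le-\frac\alpha\sigma Y^{\nu\sigma-s}=-\frac\alpha\sigma Y^{1+\sigma/\alpha}.
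\]
Thus $Y^{-\sigma/\alpha}$ is nondecreasing, with derivative at least $1$ almost everywhere. It follows that $Y(t)\le t^{-\alpha/\sigma}$, that is, $P(v(t))\le P_*$.

{\sc Step 2.} Note that $(2\beta+\alpha/\sigma)\cN=(\nu-1)P$ and $2\beta\cH(V)=(\nu-1)P_*$. By \eqref{eq:entropy}, \eqref{eq:scaling} and \eqref{eq:linear}, in the sense of distributions,
\begin{align*}
\frac{\d}{\d t}\Big[t^{2\beta}\big(\cN(v)-\cH(V)\big)\Big]&\le t^{2\beta-1}\big[(\nu-1)(P(v)-P_*)-Q(v)^\sigma P(v)^{-s}\big]\\
&\le-t^{2\beta-1}\big[A(v)+\cD(v)\big].
\end{align*}
We integrate from $t_1$ to $t$. By Step 1, $\cN(v(t_1))\le\cN(V)\le\cH(V)$, so the term at $t_1$ can be dropped. Letting $t_1\to0$ gives \eqref{eq:key}.

{\sc Step 3.} By \eqref{eq:key} and \eqref{eq:D}, $\int_0^t[u]_s^2\d r\le Ct^{2\beta}$. Splitting the frequencies at $|\omega|=t^{-\beta}$, we get $\|u(r)\|_{L^2}^2\le CM^2t^{-\alpha}+t^{2s\beta}[u(r)]_s^2$. Hence
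\[
\int_0^t\|u(r)\|_{L^2}^2\d r\le Ct^{2\sigma\beta}.
\]
For fixed $t$, take $\vf=\phi_{Rt^\beta}=t^{2\beta}\phi_R(t^{-\beta}\,\cdot)$ in \eqref{eq:weak}, use \eqref{eq:virial}, and let $t_1\to0$. This yields
\[
t^{2\beta}\int\phi_R\,v(t)\le t^{2\beta}\int\phi_R(t^{-\beta}x)\d\mu_0+\frac1\beta\int_0^tA(u)\d r+C(Rt^\beta)^{-2s}t^{2\sigma\beta},
\]
which is \eqref{eq:moment}.
\end{proof}

\section{\bf Long time analysis}\label{sec:long}

We can now prove the main result. As before, $t$ ranges over the set $\cT$ of full measure.

\begin{theor}\label{th:main}
Let $d\ge1$ and $s\in(0,1)$. Let $u$ be any weak solution of \eqref{eq:main} whose datum $\mu_0$ has mass $M$, and let $U$ be the solution \eqref{eq:U} of mass $M$.
\begin{enumerate}
\item {\sl Convergence.} As $t\to\infty$, $v(t)\to V$ in $L^1(\Rd)\cap L^m(\Rd)$. In particular,
\[
\|u(t)-U(t)\|_{L^1}\longrightarrow0 .
\]
\item {\sl Rate.} If $M_2=\int|x|^2\d\mu_0<\infty$, then, with $C=C(d,s,M)$,
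\begin{gather}
\cH(v(t))-\cH(V)\le\frac\beta2M_2\,t^{-2\beta},\label{eq:rateH}\\
\|u(t)-U(t)\|_{L^1}+\|v(t)-V\|_{L^m}\le CM_2^{1/2}t^{-\beta},\label{eq:rateL1}\\
W_2^2(u(t),U(t))\le M_2,\label{eq:rateW}\\
\int_t^\infty[v(r)-V]_s^2\,\frac{\d r}r\le M_2\,t^{-2\beta}.\label{eq:rateHs}
\end{gather}
\item {\sl Optimality.} Equality holds in \eqref{eq:rateH} and \eqref{eq:rateW} for $u(x,t)=U(x-x_0,t)$. The exponent in \eqref{eq:rateL1} cannot be improved, even for compactly supported data in $H^{1+s}(\Rd)$.
\end{enumerate}
\end{theor}

\begin{proof}
{\sc Step 1.} Let $R\ge R_M$. Then $\Pi(V)+\beta\phi_R\ge\beta R_M^2/2$, with equality on the support of $V$. Since $v(t)$ and $V$ have the same mass and $G''(r)=cr^{m-2}$ is decreasing,
\begin{align*}
\cN(v)+\beta\int\phi_Rv-\cH(V)&\ge\int\big[G(v)-G(V)-G'(V)(v-V)\big]\\
&\ge c\int_{\{v+V>0\}}(v-V)^2(v+V)^{m-2}.
\end{align*}
By H\"older's inequality, the last integral is at least $\|v-V\|_{L^m}^2\|v+V\|_{L^m}^{m-2}$. Proposition \ref{prop:key} gives $\|v+V\|_{L^m}\le2\|V\|_{L^m}$. Moreover,
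\[
\|v-V\|_{L^1}=2\int_{B_{R_M}}(V-v)_+\le C\|v-V\|_{L^m}.
\]
We now add \eqref{eq:key} and \eqref{eq:moment}. The integrals of $A$ cancel, and we obtain
\begin{equation}\label{eq:master}
\begin{split}
c\,\|v(t)-V\|^2_{L^1\cap L^m}&\le\cN(v(t))+\beta\int\phi_Rv(t)-\cH(V)\\
&\le\beta\int\phi_R(t^{-\beta}x)\d\mu_0+CR^{-2s}-t^{-2\beta}\int_0^tr^{2\beta-1}\cD(v(r))\d r .
\end{split}
\end{equation}
Recall that $\cD\ge0$, that $\phi_R$ is bounded and continuous, and that $\phi_R(0)=0$. Letting first $t\to\infty$ and then $R\to\infty$ proves (1).

{\sc Step 2.} If $M_2<\infty$, we let $R\to\infty$ in \eqref{eq:master} at fixed $t$. By monotone convergence we obtain \eqref{eq:rateH}, \eqref{eq:rateL1} and
\begin{equation}\label{eq:intD}
\int_0^\infty r^{2\beta-1}\cD(v(r))\d r\le\frac\beta2M_2 .
\end{equation}
Estimate \eqref{eq:rateW} follows from \eqref{eq:Tal} and \eqref{eq:rateH}, since $W_2(u(t),U(t))=t^\beta W_2(v(t),V)$.

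Next, the first inequality in \eqref{eq:linear} and the identity $s\nu+1-s=\sigma(d+2s)/d$ give
\[
\beta\big[(\cE-\cH)(v)-(\cE-\cH)(V)\big]=\frac{A(v)-P_*}{d+2s}-\frac\sigma d\big(P(v)-P_*\big)\le\frac{s}{d+2s}\cD(v)\le\frac12\cD(v).
\]
By \eqref{eq:Ecoercive} and \eqref{eq:rateH}, it follows that
\[
[v(r)-V]_s^2\le\beta M_2r^{-2\beta}+\beta^{-1}\cD(v(r)).
\]
Integrating and using \eqref{eq:intD}, we get \eqref{eq:rateHs}.

{\sc Step 3.} For $u=U(\cdot-x_0,\cdot)$ we have $\mu_0=M\delta_{x_0}$, $M_2=M|x_0|^2$ and $v(t)=V(\cdot-t^{-\beta}x_0)$. Equality in \eqref{eq:rateH} and \eqref{eq:rateW} is then immediate.

The solution $u(x,t)=U(x-x_0,t+1)$ has a compactly supported datum in $H^{1+s}$. Since $\|U(t+1)-U(t)\|_{L^1}\le C/t$ and $\beta<1$, it satisfies
\[
\lim_{t\to\infty}t^\beta\|u(t)-U(t)\|_{L^1}=\|x_0\cdot\nabla V\|_{L^1},
\]
which is positive for $x_0\ne0$.
\end{proof}

The self-similar solution used in \cite{SV} is $U(\cdot,t+1)$. By the last step, it can replace $U(\cdot,t)$ in the $L^1$ convergence without changing the rate.

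\begin{cor}\label{cor:unique}
The only weak solution with datum $M\delta_0$ is $U$. The only $w\in\cK$ of mass $M$ that solves
\begin{equation}\label{eq:stat}
\div\big(w\,(\nabla\Ls w+\beta y)\big)=0,
\end{equation}
in the sense that $B(w,\nabla\vf)=\beta\int w\,y\cdot\nabla\vf$ for all $\vf\in C_c^\infty(\Rd)$, is $V$.
\end{cor}

\begin{proof}
The first claim is \eqref{eq:rateL1} with $M_2=0$. If $w$ solves \eqref{eq:stat}, then $t^{-\alpha}w(xt^{-\beta})$ is a weak solution with datum $M\delta_0$. Hence $w=V$.
\end{proof}

\subsection{Energy and dissipation}
Following \cite{SV}, we describe the dissipation of the energy through a vector field $\xi\in L^2$ that plays the role of $w^{1/2}\nabla\Ls w$. It is required to satisfy, in the sense of distributions,
\begin{equation}\label{eq:xi}
\nabla(w\,\Ls w)-\Ls w\,\nabla w=w^{1/2}\xi .
\end{equation}

\begin{theor}\label{th:energy}
{\rm(1)} Let $w\in\cK$ have mass $M$ and $Q(w)<\infty$; the latter holds, for instance, if $w$ is bounded. Let $\xi\in L^2(\Rd;\Rd)$ satisfy \eqref{eq:xi}. Then
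\begin{equation}\label{eq:EDscale}
\int|\xi|^2\ge P_*\Big(\frac{A(w)}{P_*}\Big)^{\nu'},\qquad\nu':=2+\frac2{d+2s}.
\end{equation}
If $w$ also has finite second moment, then
\begin{equation}\label{eq:ED}
\int\big|\xi+\beta y\,w^{1/2}\big|^2\ge2\beta\big(\cE(w)-\cE(V)\big).
\end{equation}
Both are equalities for all translates of $V$, with $\xi=0$ outside the support.

{\rm(2)} Let $u$ be a weak solution of mass $M$. Assume that there is a square integrable field $\xi(t)$, related to $u(t)$ by \eqref{eq:xi}, such that
\begin{equation}\label{eq:EI}
\frac12[u(t_2)]_s^2+\int_{t_1}^{t_2}\!\!\int|\xi|^2\d x\d t\le\frac12[u(t_1)]_s^2\qquad\hbox{for a.a. }0<t_1<t_2 .
\end{equation}
Then, outside a null set of times, $[u(t)]_s\le[U(t)]_s$, and $v(t)\to V$ in $H^s(\Rd)$ as $t\to\infty$. If $M_2<\infty$, then
\begin{equation}\label{eq:rateE}
\frac12[v(t)-V]_s^2\le\cE(v(t))-\cE(V)\le\frac\beta2M_2\,t^{-2\beta}.
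\end{equation}
\end{theor}

\begin{proof}
{\sc Step 1.} By \eqref{eq:xi} and a cut-off argument,
\begin{equation}\label{eq:Bxi}
B(w,X)=-\int w^{1/2}\xi\cdot X
\end{equation}
for every smooth $X$ that is bounded together with its gradient. Take the field $X_\eps$ of Lemma \ref{lem:comm}, built from $w$. Since
\[
\|w^{1/2}X_\eps\|_{L^2}^2\le\|wX_\eps\|_{L^2}\|X_\eps\|_{L^2}\le C,
\]
we have $w^{1/2}X_\eps\rightharpoonup w^{1/2}F''(w)\nabla w$ in $L^2$. Hence
\[
J_\psi(w)=\int_{\{w>0\}}w^{-1/2}\psi(w)\,\nabla w\cdot\xi\qquad\hbox{for }\psi\in C_c^\infty(0,\infty).
\]
By \eqref{eq:psij} and $Q(w)<\infty$, this identity extends to $\psi_n$. The Cauchy--Schwarz inequality then gives $J(w)\le Q(w)^{1/2}\|\xi\|_{L^2}$.

In the next formula, all of $\|\xi\|_{L^2}^2$, $J$, $Q$, $P$ and $A$ are divided by $P_*$. By \eqref{eq:sharp} and \eqref{eq:GN},
\[
\|\xi\|_{L^2}^2\ge\frac{J^2}Q\ge Q^{1+2s}P^{-2s}=\big(Q^sP^{1-s}\big)^{\nu'}\Big(\frac Q{P^\nu}\Big)^{d/(d+2s)}\ge A^{\nu'} .
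\]
This is \eqref{eq:EDscale}.

{\sc Step 2.} If the second moment is finite, take $X=\nabla\phi_R$ in \eqref{eq:Bxi} and let $R\to\infty$. By \eqref{eq:virial}, $\beta\int w^{1/2}\xi\cdot y=-A(w)$. Also
\[
2\beta\cE(w)=(\nu'-2)A(w)+\beta^2\int|y|^2w,\qquad2\beta\cE(V)=(\nu'-1)P_* .
\]
The difference of the two sides of \eqref{eq:ED} is therefore
\[
\|\xi\|_{L^2}^2-P_*-\nu'\big(A(w)-P_*\big),
\]
which is nonnegative by \eqref{eq:EDscale} and convexity. For a translate of $V$ we have $\|\xi\|_{L^2}^2=A(w)=P_*$, so equality holds in both inequalities.

{\sc Step 3.} By Proposition \ref{prop:entropy}, part (1) applies to $u(t)$ for a.a.\ $t$. By \eqref{eq:EI} and \eqref{eq:EDscale}, $Y(t)=A(u(t))/P_*$ agrees almost everywhere with a nonincreasing function that satisfies
\[
Y'\le-(1-2\beta)\,Y^{1+1/(1-2\beta)}.
\]
As in Proposition \ref{prop:key}, it follows that $A(u(t))\le P_*t^{2\beta-1}$. This means $[v(t)]_s\le[V]_s$. Together with $v(t)\to V$ in $L^1$, it gives weak convergence in $H^s$ and convergence of the seminorms. Hence $[v(t)-V]_s\to0$, and convergence in $L^2$ follows by interpolation with $L^1$.

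Finally, letting $R\to\infty$ in \eqref{eq:moment},
\[
\frac\beta2\int|y|^2v(t)\le\frac\beta2M_2t^{-2\beta}+\frac{P_*}{2\beta}=\frac\beta2M_2t^{-2\beta}+\frac\beta2\int|y|^2V .
\]
Adding $\frac12[v(t)]_s^2\le\frac12[V]_s^2$ and using \eqref{eq:Ecoercive}, we obtain \eqref{eq:rateE}.
\end{proof}

Condition \eqref{eq:EI} is the form of the energy inequality used in \cite[Section 5]{SV}. It is not needed in Theorem \ref{th:main} or in Corollary \ref{cor:unique}.

\section{\bf Open problems}\label{sec:open}

\noindent$\bullet$ {\sc Energy inequality.} We do not know whether every weak solution satisfies \eqref{eq:EI}. Without it we control the $H^s$ distance to the profile only in the integrated form \eqref{eq:rateHs}.

\medskip

\noindent$\bullet$ {\sc Finer asymptotics.} The optimal rate in Theorem \ref{th:main} is produced by translations. A faster rate can be expected for centred data with enough decay. Uniform convergence in all dimensions, and convergence of the supports, are not addressed here.

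\medskip

\noindent$\bullet$ {\sc Other orders.} For $-1<s<0$ and for $1<s<2$, the off-diagonal kernels of $\langle\cdot,\cdot\rangle_s$ and $\langle\cdot,\cdot\rangle_{1+s}$ have the opposite signs to those used in Section \ref{sec:ineq}. Our argument therefore does not cover these ranges, although the profiles are still of Barenblatt type.

\medskip

\noindent 2020 \textit{Mathematics Subject Classification.} 35R11, 35B40, 35K65, 35C06, 26D10.

\smallskip

\noindent\textit{Keywords and phrases.} Fractional thin film equation, self-similar solutions, entropy methods, sharp inequalities, rates of convergence.

\end{document}
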